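# Index shifts of optimal order for the Laplacian with mixed boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lotoreichik and Rohleder compared mixed Dirichlet–Neumann eigenvalues with Dirichlet and Neumann eigenvalues, with a bounded shift of the index k. We obtain a shift of the optimal order $k^{1-1/d}$. The result holds on all convex domains under their tangency condition, and on a class of non-convex Lipschitz domains. No assumption on billiard trajectories is needed. For the pure boundary conditions we obtain this order on every Lipschitz domain, where $k^{1-3/d}$ was known. On convex domains the constant in the pure case depends only on the dimension, as conjectured by Freitas and Gama.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz domain. Put $n=d-1$, and let $\sigma$ be $n$-dimensional Hausdorff measure. Let $\Gamma=\Gamma_D$ and $\Gamma_N$ be disjoint, relatively open, possibly empty sets that cover $\partial\Omega$ up to a null set.

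Write $\mu_k\le\lambda_k^\Gamma\le\lambda_k$, $k\ge1$, for the Neumann, mixed and Dirichlet eigenvalues. Let $N_N,N_\Gamma,N_D$ count those that are at most $\lambda$. For open $W\subset\partial\Omega$, let $\mathcal S(W)$ be the space of vectors tangent to $\partial\Omega$ at almost every point of $W$.

### Known results

Lotoreichik and Rohleder [LR] proved, for all $k$,

$$\mu_{k+1}\le\lambda_k^\Gamma\quad\text{if }\mathcal S(\Gamma_N)\ne\{0\},\tag{1}$$

$$\lambda^\Gamma_{k+\dim\mathcal S(\Gamma_D)}\le\lambda_k\quad\text{if $\Omega$ is a convex polyhedron.}\tag{2}$$

Aldeghi [A] extended (2) to Schrödinger operators on convex polyhedra. More is known for the pure boundary conditions.

- One always has $\mu_{k+1}<\lambda_k$ (Friedlander [Fr], Filonov [F1]). On simply connected planar domains $\mu_{k+2}<\lambda_k$ (Rohleder [R]).
- On convex domains the shift is at least $d$ (Levine–Weinberger [LW]) and at least $C(e/2)^d$ (Filonov [F2]). For $k=1$ it is comparable to the isoperimetric ratio (Hatcher [H]).
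- On Lipschitz domains, Safarov and Filonov [SF] proved $N_N-N_D\ge c_\Omega\lambda^{(d-3)/2}$ for large $\lambda$. For $d\ge4$ this gives the shift $\lfloor c_\Omega k^{1-3/d}\rfloor$ (Freitas–Gama [FG]). The conjectured order is $\lambda^{(d-1)/2}$; see [SF, Remark 4.3] and [FG].
- Where a two-term Weyl law is available, it gives a shift of order $k^{1-1/d}$ for $k\ge k_0(\Omega)$ [FG]. Such laws require boundary regularity and a non-periodicity condition on billiards.

### New results

Call $W\subset\partial\Omega$ a **wall** if, after a rotation, there is a bounded Lipschitz domain $\omega\subset\mathbb R^n$ with

$$\Omega\subset\omega\times\mathbb R,\qquad W\subset\partial\omega\times\mathbb R .$$

The empty set is a wall. If $\Omega$ is convex, every open $W$ with $\mathcal S(W)\neq\{0\}$ is a wall. Indeed, take for $\omega$ the projection of $\Omega$ along a nonzero $e\in\mathcal S(W)$. A dense subset of $W$ lies on supporting hyperplanes parallel to $e$, and so projects into $\partial\omega$.

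**Theorem 1.** Let $\Omega$ be a bounded Lipschitz domain.

(a) If $\Gamma_N$ is a wall, there is $c>0$ such that $N_N-N_\Gamma\ge c\lambda^{(d-1)/2}$ for large $\lambda$, and

$$\mu_{k+\lceil ck^{1-1/d}\rceil}\le\lambda_k^\Gamma\quad\text{for all }k.\tag{3}$$

(b) If $\Gamma_D$ is a wall, there is $c>0$ such that $N_\Gamma-N_D\ge c\lambda^{(d-1)/2}$ for large $\lambda$, and

$$\lambda^\Gamma_{k+\lfloor ck^{1-1/d}\rfloor}\le\lambda_k\quad\text{for all }k.$$

Taking $\Gamma_N=\emptyset$ gives the conjectured lower bound for $N_N-N_D$ on every Lipschitz domain.

**Theorem 2.** Let $\Omega$ be any bounded convex domain, and suppose $m=\dim\mathcal S(\Gamma_D)\ge1$. Then there is $c>0$ such that

$$\lambda^\Gamma_{k+m+\lfloor ck^{1-1/d}\rfloor}\le\lambda_k\quad\text{for all }k.\tag{4}$$

If $m\ge2$, then $c$ depends only on $d$ and on an upper bound for the ratio of diameter to inradius. The same is true of $c$ in (3) if $\dim\mathcal S(\Gamma_N)\ge2$.

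Thus (4) strengthens (2) and removes the polyhedral hypothesis. For polyhedra and $m\ge2$, the constant does not depend on the number of faces.

**Theorem 3.** There is $c_d>0$ such that every bounded convex $\Omega\subset\mathbb R^d$ satisfies

$$N_N(\lambda)-N_D(\lambda)\ge c_d\,\sigma(\partial\Omega)\,\lambda^{(d-1)/2}\quad\text{for all }\lambda\ge\lambda_1,$$

and, for all $k$,

$$\mu_{k+p}\le\lambda_k,\qquad p=\Big\lceil c_d\,\frac{\sigma(\partial\Omega)}{|\Omega|^{1-1/d}}\,k^{1-1/d}\Big\rceil .$$

This proves Conjecture 2 of [FG] and its analogue in every dimension. By the isoperimetric inequality it also proves their Conjecture 1 for convex domains.

**Sharpness and scope.** On a cube, $N_N-N_D=O(\lambda^{(d-1)/2})$, so none of the exponents can be increased.

For $m<d$ the constants in (3) and (4) cannot depend on $d$ alone. Take $\Omega=(0,1)^m\times(0,\varepsilon)^{d-m}$, with the faces parallel to $\mathbb R^m$ as the wall. For fixed $k$ and small $\varepsilon$, the best shift is that of the $m$-cube, which is $O(k^{1-1/m})$.

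Our constants are not explicit. For non-convex domains, being a wall is more restrictive than the hypothesis of (1).

**Method.** We study the form $\int_\Omega|\nabla v|^2-\lambda|v|^2$ on a large family of Helmholtz solutions. Its trace is nearly zero, and it is bounded up to an error of small trace norm. Testing it on a wave and its mirror image shows that its trace norm is large. These facts force many negative eigenvalues.

## 2. Tools

Write $\|\cdot\|_1$ for the trace norm and $n_-(T)$ for the number of negative eigenvalues of $T$. Put

$$Q(u,v)=\int_\Omega\nabla u\cdot\nabla\bar v-\lambda u\bar v,\qquad Q(v)=Q(v,v).$$

Let $V_0\subset V_1\subset H^1(\Omega)$ be the form domains of the two problems being compared, with counting functions $N_0,N_1$. Call $v\in V_1$ **admissible** if $Q(v,\varphi)=0$ for all $\varphi\in V_0$. The first lemma is the variational argument of [F1, SF].

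**Lemma 4.** Let $F$ be a space of admissible functions with $Q\le0$ on $F$ and $F\cap V_0=\{0\}$. Then $N_1-N_0\ge\dim F$.

In particular, if $a\mapsto v_a$ is a linear family of admissible functions and $\langle Ta,b\rangle=Q(v_a,v_b)$, then $N_1-N_0\ge n_-(T)$.

*Proof.* Add to $F$ the $V_0$-eigenfunctions with eigenvalue at most $\lambda$. The sum is direct and $Q\le0$ on it, so the min-max principle applies. For the last claim, note that an admissible $v\in V_0$ has $Q(v)=0$. ∎

We use two elementary operator inequalities. If $T=T'+T''$ is self-adjoint and of trace class, then

$$n_-(T)\,\|T'\|\ge\tfrac12\big(\|T\|_1-\operatorname{tr}T\big)-\|T''\|_1.\tag{5}$$

Indeed, $\frac12(\|T\|_1-\operatorname{tr}T)=-\operatorname{tr}(\Pi T)$, where $\Pi$ is the negative spectral projection.

Next, suppose $\int_Z|\langle a,a_z\rangle|^2d\sigma(z)\le C\|a\|^2$ for all $a$, and likewise for $b_z$. The singular value decomposition and Cauchy–Schwarz give

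$$\int_Z|\langle Ta_z,b_z\rangle|\,d\sigma(z)\le C\|T\|_1.\tag{6}$$

### Waves on flat sets

Let $\mathbb S$ be the unit sphere of $\mathbb R^d$. For $h\in L^2(\mathbb S)$ set

$$u_h(z)=\int_{\mathbb S}h(\xi)e^{i\xi\cdot z}d\xi .$$

Then $-\Delta u_h=u_h$. If $h$ is smooth, non-stationary phase shows that $u_h$ and its derivatives decay rapidly in every closed cone that misses $\pm\operatorname{supp}h$.

Let $|\nu|=1$ and $0<\varepsilon\le1/4$. Call a Borel set $Z$ **$(\nu,\varepsilon)$-flat** if

$$|(z-z')\cdot\nu|\le\varepsilon|z-z'|\qquad(z,z'\in Z).$$

Flatness is invariant under translations and dilations. It implies $\sigma(Z\cap B)\le Cr^n$ for every ball $B$ of radius $r$. We have two sources of flat sets.

- On a convex body, the boundary points having an outer normal within $\varepsilon$ of $\nu$ form a $(\nu,\varepsilon)$-flat set. So the boundary splits into at most $C(d,\varepsilon)$ flat sets.
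- A Lipschitz function agrees, together with its gradient, with a $C^1$ function off a set of arbitrarily small measure [EG]. So a Lipschitz boundary splits into finitely many $\varepsilon$-flat sets and a set of measure less than $\varepsilon$.

**Lemma 5.** Let $Z$ be $(\nu,\varepsilon)$-flat with $\sigma(Z)<\infty$.

(i) If $h=0$ on the belt $\{|\xi\cdot\nu|<2\varepsilon\}$, then $\int_Z|u_h|^2d\sigma\le C_{d,\varepsilon}\|h\|^2$.

(ii) Let $X:Z\to\mathbb R^d$ be measurable with $|X|\le1$. The operator of the form $h\mapsto\operatorname{Re}\int_Z\bar u_h\,X\cdot\nabla u_h\,d\sigma$ equals $T'+T''$, where

$$\|T'\|\le C_{d,\varepsilon},\qquad\|T''\|_1\le C_d\sqrt\varepsilon\,\sigma(Z).$$

*Proof.* (i) Take a smooth real function $b$ that equals $1$ off the belt and $0$ where $|\xi\cdot\nu|\le3\varepsilon/2$. Let $Rh=u_{bh}|_Z$. The kernel of $RR^*$ is $u_{b^2}(z-z')=O((1+|z-z'|)^{-d})$. Schur's test gives the bound.

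(ii) Split $h$ into its parts on and off the belt. The term that involves only the part off the belt is bounded by (i), because $\partial_ju_h=u_{i\xi_jh}$. Every other term is a product of two Hilbert–Schmidt operators. Their squared Hilbert–Schmidt norms are at most $C\varepsilon\sigma(Z)$ and $C\sigma(Z)$. ∎

### Reflected pairs

Let $\nu,\theta\in\mathbb S$ with $0<\theta\cdot\nu<1$. Let $z\mapsto z^*$ be the reflection in $\nu^\perp$, so that $\theta^*\neq\pm\theta$. Take a nonzero $\psi\in C^\infty(\mathbb S)$ supported close to $\theta$, and put

$$\psi^*(\xi)=\psi(\xi^*),\qquad u=u_\psi,\qquad w=u_{\psi^*}.$$

In every direction one of $u,w$ decays rapidly. Hence $u\bar w$ is a Schwartz function, and so is

$$\Phi=\tfrac12\Delta(u\bar w)=\nabla u\cdot\nabla\bar w-u\bar w .$$

On $\nu^\perp$ we have $w=u$ and $\partial_\nu w=-\partial_\nu u$. The divergence theorem and Plancherel's theorem give

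$$\int_{z\cdot\nu<0}\Phi\,dz=i\operatorname{Im}\int_{\nu^\perp}\bar u\,\partial_\nu u\,d\sigma=i(2\pi)^n\|\psi\|^2\ne0.\tag{7}$$

## 3. Proof of Theorem 3

All constants in this section depend only on $d$. By scaling, assume $\lambda=1\ge\lambda_1$. Define $T$ on $L^2(\mathbb S)$ by $\langle Th,h\rangle=Q(u_h)$.

The forms $\int_\Omega|\nabla u_h|^2$ and $\int_\Omega|u_h|^2$ both have trace $|\mathbb S||\Omega|$, so $\operatorname{tr}T=0$. Green's formula and Lemma 5(ii) give, for each $\varepsilon$,

$$T=T'+T'',\qquad\|T'\|\le C_\varepsilon,\qquad\|T''\|_1\le C\sqrt\varepsilon\,\sigma(\partial\Omega).\tag{8}$$

We shall prove

$$\|T\|_1\ge c\,\sigma(\partial\Omega).\tag{9}$$

Then (5) with small $\varepsilon$ and Lemma 4 give the first assertion. The second follows from $\lambda_k\ge c(k/|\Omega|)^{2/d}$ [LY].

Fix a reflected pair with $\xi\cdot\nu\ge1/4$ on $\operatorname{supp}\psi$. For other $\nu$, use rotations of this pair. By (7), $\hat\Phi(s_0\nu)\ne0$ for some real $s_0$. Fix $\varepsilon_0\le1/8$ such that $\hat\Phi(s_0\nu')\ne0$ whenever $|\nu'-\nu|\le\varepsilon_0$.

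**Step 1: a large flat set.** Let $r$ be the inradius of $\Omega$. By John's theorem $\Omega$ lies in a slab of width $2dr$. So $\lambda_1\le1$ implies $r\ge2\rho$, where $\rho=\pi/(4d)$.

The convex body $K=\{z:B(z,\rho)\subset\Omega\}$ contains a copy of $\Omega$ scaled by $1/2$. Hence $\sigma(\partial K)\ge2^{-n}\sigma(\partial\Omega)$. For $z\in\partial K$, the ball $B(z,\rho)$ touches $\partial\Omega$ at some point $z+\rho\nu_z$, and

$$B(0,\rho)\subset\Omega-z\subset\{y:y\cdot\nu_z\le\rho\}.$$

In particular $\nu_z$ is an outer normal of $K$ at $z$. By pigeonholing, choose $\nu$ so that the set $Z$ of points $z\in\partial K$ having such a $\nu_z$ within $\varepsilon_0$ of $\nu$ satisfies $\sigma(Z)\ge c\,\sigma(\partial\Omega)$. This set is $(\nu,\varepsilon_0)$-flat.

**Step 2: uniform non-vanishing.** Let $\mathcal K$ consist of the functions $\chi$ with $1_{B(0,\rho)}\le\chi\le1$ that vanish outside some half-space $\{z\cdot\nu'\le\rho\}$, where $\nu'\in\mathbb S$ and $|\nu'-\nu|\le\varepsilon_0$. This class is weak-* sequentially compact in $L^\infty$. By dominated convergence, the functional

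$$I(\chi)=\int_{\mathbb R^d}e^{-|y|}\Big|\int\chi(z)\Phi(z-y)\,dz\Big|\,dy$$

is sequentially continuous on it. We claim that $I$ has no zero on $\mathcal K$, so that $I\ge c>0$ there.

Suppose $I(\chi)=0$. Then $\hat\chi$ vanishes near $-s_0\nu'$. Use coordinates $z=(z',s)$ with $s=z\cdot\nu'$. Take a Schwartz function $\varphi\ge0$ on $\mathbb R^n$ with $\varphi(0)>0$ and $\hat\varphi$ supported close to $0$. The function

$$g(s)=\int\chi(z',s)\varphi(z')\,dz'$$

is bounded, nonzero and supported on a half-line, and $\hat g$ vanishes near $-s_0$. This is impossible, since $\hat g$ is the distributional boundary value of a nonzero function holomorphic in a half-plane.

**Step 3: the trace norm.** Fix $y$ and put

$$a_z=\psi e^{-i\xi\cdot(z+y)},\qquad b_z=\psi^*e^{-i\xi\cdot(z+y)}.$$

Then $\langle h,a_z\rangle=u_{h\bar\psi}(z+y)$, and similarly for $b_z$. By Lemma 5(i) we may apply (6), which reads

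$$\int_Z\Big|\int_{\Omega-z}\Phi(\cdot-y)\Big|\,d\sigma(z)\le C\|T\|_1 .$$

Multiply by $e^{-|y|}$ and integrate in $y$. Since $1_{\Omega-z}\in\mathcal K$ for $z\in Z$, we obtain (9). ∎

## 4. Proof of Theorem 1

Write $\lambda=\tau^2$ with $\tau\to\infty$. Put

$$z=(x,t)\in\mathbb R^n\times\mathbb R,\qquad\mathcal C=\omega\times\mathbb R,\qquad\Sigma=\partial\Omega\cap\mathcal C .$$

A quantity is **negligible** if it is $O(\tau^{-N})$ for every $N$, uniformly for data of bounded norm. A family of operators $T(\tau)$ is **tame** if, for every $\varepsilon>0$ and all large $\tau$,

$$T=T'+T'',\qquad\|T'\|\le C_\varepsilon\tau,\qquad\|T''\|_1\le\varepsilon\tau^d .$$

By (5),

$$T\text{ tame},\quad\operatorname{tr}T=o(\tau^d),\quad\|T\|_1\ge c\tau^d\quad\Longrightarrow\quad n_-(T)\ge c'\tau^n\text{ for large }\tau.\tag{10}$$

### 4.1. Solutions in the cylinder

In case (a), let $V_1=H^1(\Omega)$, let $V_0$ be the mixed form domain, and let $A$ be the Neumann Laplacian on $\omega$. In case (b), let $V_1$ be the mixed form domain, let $V_0=H_0^1(\Omega)$, and let $A$ be the Dirichlet Laplacian on $\omega$.

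Let $g_j$ be real orthonormal eigenfunctions of $A$, with eigenvalues $\alpha_j\ge0$. By Weyl's law, the number of $\alpha_j\le\tau^2$ is comparable to $\tau^n$.

Fix a bounded open interval $J$ with $\bar\Omega\subset\bar\omega\times J$, and put

$$\mathcal V=H^1(J;L^2(\omega))\cap L^2(J;\operatorname{dom}A^{1/2}),\qquad L=-\partial_t^2+A-\tau^2 .$$

We understand $L$ weakly, against elements of $\mathcal V$ that vanish near the ends of $J$.

Elements of $\mathcal V$ restrict to elements of $V_1$. Elements of $V_0$ extend by zero to elements of $\mathcal V$; in case (a) this holds because $\Sigma\subset\Gamma_D$ up to a null set. Consequently $v\in\mathcal V$ is admissible whenever $Lv$ is an $L^2$ function that vanishes on $\Omega$.

**Lemma 6.** Let $\tau\ge1$, $v\in\mathcal V$ and $Lv\in L^2$. There is an admissible $\tilde v$, depending linearly on $v$, with

$$\|\tilde v-v\|_{H^1(\Omega)}\le C\tau\|Lv\|_{L^2(\Omega)}.$$

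The constant depends only on $|J|$.

*Proof.* We solve $Ly=r:=1_\Omega Lv$ mode by mode, that is, $-y_j''+(\alpha_j-\tau^2)y_j=r_j$. If $\alpha_j-\tau^2\le1$, impose zero Cauchy data at one end of $J$. Otherwise impose Dirichlet conditions at both ends. Duhamel's formula in the first case, and the energy identity in the second, give

$$\|y_j'\|^2+(1+\alpha_j)\|y_j\|^2\le C\tau^2\|r_j\|^2 .$$

Take $\tilde v=v-y$. ∎

Suppose first that the normal is $\pm e_d$ almost everywhere on $\Sigma$. Then $\nabla_x1_\Omega=0$ in $\mathcal C$, so $\Omega$ is the product of $\omega$ and an interval. The functions $g_j(x)e^{it\sqrt{\tau^2-\alpha_j}}$ with $\alpha_j\le\tau^2$ span an admissible space. The form $Q$ vanishes on this space, which meets $V_0$ trivially. Lemma 4 gives $N_1-N_0\ge c\tau^n$.

From now on we exclude this case. By the $C^1$ approximation recalled in Section 2, we can translate so that $0\in\Sigma$ has the following properties.

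- The boundary is differentiable at $0$, with outer normal $\nu\ne\pm e_d$.
- For every small $\varepsilon$ there is a $(\nu,\varepsilon)$-flat set $Z_\varepsilon\subset\Sigma\cap B(0,\varepsilon)$ of positive measure. It consists of points of differentiability whose normals lie within $\varepsilon$ of $\nu$.

The hyperplane $\nu^\perp$ contains a unit vector with positive last coordinate. Choose $\theta\in\mathbb S$ close to that vector, with $0<\theta\cdot\nu<1$. Then $\theta_d>0$ and $\theta_d^*>0$.

Write $\xi=(\xi',\xi_d)$. Choose even cutoffs $\beta,\gamma\in C_c^\infty((-1,1);[0,1])$ such that $\gamma=1$ on $\operatorname{supp}\beta$, and $\beta(|\xi'|)=1$ for $\xi$ near $\theta$ and $\theta^*$. Define

$$E_t=e^{it\sqrt{(\tau^2-A)_+}},\qquad S_t=\gamma(\sqrt A/\tau)E_t,\qquad P=\beta(\sqrt A/\tau).$$

The function $(Sb)(x,t)=(S_tb)(x)$ satisfies $L(Sb)=0$.

A superscript $0$ denotes the same function of the Laplacian on $\mathbb R^n$. Fourier inversion gives

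$$(S_t^0b)(x)=\tau^{n/2}u_h(\tau z),\qquad\|h\|\le C\|b\|,\tag{11}$$

where $h(\xi)=(2\pi)^{-n}\tau^{n/2}(\xi_d)_+\gamma(|\xi'|)\hat b(\tau\xi')$.

**Lemma 7.** There is $\Lambda>0$ with the following property. Let $K\subset\omega$ be compact, $0<\rho<\operatorname{dist}(K,\partial\omega)$ and $|t|\le\rho/\Lambda$. Let $G_t(x,y)=G_t(y,x)$ be the kernel of $S_t$ or of $S_tP$, and let $G^0_t(x-y)$ be the corresponding free kernel. Then:

- $G_t(x,\cdot)-G_t^0(x-\cdot)$ and all its $(x,t)$-derivatives are negligible in $H^1(\omega)$, uniformly for $x\in K$;
- $G_t^0(y)$ and all its derivatives are negligible for $|y|\ge\rho$.

*Proof.* The operator is $F(\sqrt A)$ for an even function $F$. The transform $\hat F(q)$ is an oscillatory integral with phase $\tau(t\sqrt{1-s^2}-qs)$. Take $\Lambda=4\max_{\operatorname{supp}\gamma}(1-s^2)^{-1/2}$. For $|q|\ge\rho/2$, the $s$-derivative of the phase then has modulus at least $\tau|q|/2$.

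Integration by parts gives a decomposition $F=F_1+F_2$ into even functions with

$$\operatorname{supp}\hat F_1\subset[-\rho,\rho],\qquad|F_2(s)|\le C_N\tau^{-N}(1+|s|)^{-N}.$$

The same holds for all $t$-derivatives.

By finite propagation speed for $\cos(q\sqrt A)$, the kernel of $F_1(\sqrt A)$ equals the free one for $x$ near $K$. The free one vanishes for $|x-y|>\rho$.

For every $j$, the operator $(1+A)^jF_2(\sqrt A)(1+A)^j$ has negligible norm. Interior elliptic regularity therefore gives the stated bounds for the kernel of $F_2(\sqrt A)$. The same argument applies to its free counterpart. ∎

### 4.2. Tameness and trace

For smooth real $f$ put $Q_f(u,v)=\frac12\big(Q(fu,v)+Q(u,fv)\big)$. For solutions of the Helmholtz equation,

$$Q_f(u,v)=\tfrac12\int_\Omega\operatorname{div}\big(f\nabla(u\bar v)\big).\tag{12}$$

Let $M_f$ be the operator on $L^2(\omega)$ of the form $b\mapsto Q_f(Sb,Sb)$. It lives on the spectral subspace $\{A\le\tau^2\}$, which has dimension $O(\tau^n)$. On this subspace, errors that are negligible in norm are also negligible in trace norm.

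**Lemma 8.** For fixed $f$, the family $M_f$ is tame, $\|M_f\|_1=O(\tau^d)$, and $\operatorname{tr}(M_fP^2)=o(\tau^d)$.

*Proof.* The second claim follows from the first and the dimension bound. Fix a small $r>0$. With a cutoff in $x$, write $f=f_0+f_1$, where $|f_0|\le|f|$, $f_0$ is supported within distance $r$ of $\partial\mathcal C$, and $f_1$ vanishes near $\partial\mathcal C$.

*The part near $\partial\mathcal C$.* Put

$$\mathcal E(x)=\sum_{\alpha_j\le\tau^2}\big(|\nabla g_j|^2+\tau^2g_j^2\big).$$

The heat kernel of $A$ at time $s\le1$ is bounded by $Cs^{-n/2}$ [D]. Hence $\sum_{\alpha_j\le\tau^2}g_j^2\le C\tau^n$.

Meyers' estimate [M], applied after flattening $\partial\omega$ and reflecting, gives $p>2$ such that

$$\int_{B\cap\omega}|\nabla g|^p\le C\int_{2B\cap\omega}\big(\tau^p|g|^p+\tau^{-p}|Ag|^p\big)$$

for balls $B\subset\mathbb R^n$ of radius $1/\tau$. Apply this to $g=\sum_{\alpha_j\le\tau^2}\pm g_j$ and average over the signs. By Khintchine's inequality, every ball $B\subset\mathbb R^d$ of radius $1/\tau$ satisfies

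$$\int_{B\cap\mathcal C}\mathcal E^{p/2}\le C\tau^{-d}\tau^{(d+1)p/2}.\tag{13}$$

Take a partition of unity $\zeta_i$ subordinate to balls $B_i$ of radius $1/\tau$ with bounded overlap, such that $|\nabla\zeta_i|\le C\tau$. Let $v=Sb$. The integral that defines $Q_{f_0\zeta_i}(v,v)$ would vanish if it were taken over all of $\mathcal C$, because $Lv=0$. So, up to sign, we may take it over the smaller set $D_i$ among $B_i\cap\Omega$ and $(B_i\cap\mathcal C)\setminus\Omega$.

The $L^1$ Poincaré inequality in $\mathcal C$, applied to $1_\Omega$, gives

$$|D_i|\le C\tau^{-1}\sigma(\Sigma\cap CB_i).$$

For large $\tau$, the integrand at each point is a form in $b$ of trace norm at most $C\mathcal E(x)$. Put $q=1-2/p$. By (13) and Hölder's inequality,

$$\|M_{f_0\zeta_i}\|_1\le C\tau(\tau^d|D_i|)^q\le C\tau\big(\tau^n\sigma(\Sigma\cap CB_i)\big)^q .$$

Only $O(\tau^n)$ of the balls $CB_i$ meet $\partial\Omega$. Summing with Hölder's inequality, we get for large $\tau$

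$$\|M_{f_0}\|_1\le C\tau^d\,\sigma\big(\{z\in\Sigma:\operatorname{dist}(z,\partial\mathcal C)<2r\}\big)^q .$$

Here $C$ does not depend on $r$. The last factor tends to $0$ as $r\to0$, because $\Sigma\subset\mathcal C$. It therefore suffices to prove the first and third claims for $f_1$.

*The interior part.* By (12),

$$Q_{f_1}(v,v)=\operatorname{Re}\int_\Sigma f_1\bar v\,\partial_\nu v\,d\sigma ,$$

where $\partial_\nu$ is the outer normal derivative on $\Sigma$. Cut $\Sigma\cap\operatorname{supp}f_1$ into finitely many pieces of small diameter. On a piece near height $t_1$, write $S_tb=S_{t-t_1}E_{t_1}b$. By Lemma 7 and (11), on this piece $v=\tau^{n/2}u_h(\tau\,\cdot)$ up to a negligible $C^1$ error. Here $h$ depends linearly on $b$, and $\|h\|\le C\|b\|$.

Split the piece into finitely many $\varepsilon$-flat sets and a remainder of measure less than $\varepsilon$. After rescaling, Lemma 5(ii) shows that a flat set $Z$ contributes an operator of norm at most $C_\varepsilon\tau$, plus one of trace norm at most $C\sqrt\varepsilon\,\tau^d\sigma(Z)$. The remainder contributes trace norm at most $C\varepsilon\tau^d$, by the Hilbert–Schmidt estimate in the proof of that lemma. So $M_{f_1}$ is tame.

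Finally, summing over the basis $g_j$ gives

$$\operatorname{tr}(M_{f_1}P^2)=\tfrac12\int_\Sigma f_1\,\partial_\nu\varrho\,d\sigma,\qquad\varrho(x)=\int_\omega|P(x,y)|^2dy .$$

The free counterpart of $\varrho$ is constant. By Lemma 7 with $t=0$, $\nabla\varrho$ is negligible on compact subsets of $\omega$. ∎

### 4.3. Changing the phase outside Ω

A reflected pair contributes to $Q$ near its point of reflection. After bouncing off the wall, the two waves might meet again on $\Sigma$ and cancel this contribution. To isolate the local term we change the sign of one wave at a place outside $\Omega$. We do this at two different heights and subtract the results.

Put

$$p_+=\delta\theta/\theta_d,\quad q_+=\delta\theta^*/\theta_d^*,\qquad p_-=-q_+,\quad q_-=-p_+ .$$

The distinct points $p_\pm,q_\pm$ lie at height $\pm\delta$, and $p_\pm\cdot\nu>0$.

Fix a closed ball $K\subset\omega$ centred at $0$. Take $\delta$ so small that $p_\pm\notin\bar\Omega$, that all four points project into the interior of $K$, and that Lemma 7 applies to $K$ for $|t|\le2\delta$.

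Choose real $\phi_\pm\in C_c^\infty(\omega)$ such that

- $\phi_\pm=\pi$ near the projection of $p_\pm$;
- $\phi_\pm=0$ near the projection of $q_\pm$;
- $\operatorname{supp}\phi_\pm\times\{\pm\delta\}$ is disjoint from $\bar\Omega$.

Let $U_\pm$ be multiplication by $e^{i\phi_\pm}$, and put $D_\pm=E_{\mp\delta}U_\pm E_{\pm\delta}P$. For $a\in L^2(\omega)$, consider the solutions $v=SPa$ and $v_\pm=SD_\pm a$. Their difference is

$$(v_\pm-v)(\cdot,t)=S_{t\mp\delta}(U_\pm-1)E_{\pm\delta}Pa .$$

Apply Lemma 7 to $\operatorname{supp}\phi_\pm$ with small $\rho$. For some fixed $\eta\in(0,\delta/2)$, this difference is then negligible in $H^1(\Omega\cap\{|t\mp\delta|<\eta\})$.

Let $\vartheta_\pm(t)$ be smooth, equal to $0$ for $t\le\pm\delta-\eta$ and to $1$ for $t\ge\pm\delta+\eta$. Then $L\big(v+\vartheta_\pm(v_\pm-v)\big)$ is negligible in $L^2(\Omega)$. By Lemma 6, a negligible correction makes $v+\vartheta_\pm(v_\pm-v)$ admissible.

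Let $T_\pm$ be the operator of $Q$ on this admissible family. Up to an error of negligible trace norm,

$$T_\pm=PM_{1-\vartheta_\pm}P+D_\pm^*M_{\vartheta_\pm}D_\pm.\tag{14}$$

By Lemma 8, $T_\pm$ is tame.

The commutator $[U_\pm,P]$ has kernel $(e^{i\phi_\pm(x)}-e^{i\phi_\pm(y)})P(x,y)$. Lemma 7 and Schur's test show that its norm is $O(1/\tau)$. Hence $D_\pm D_\pm^*=P^2+O(1/\tau)$ in norm, and Lemma 8 gives

$$\operatorname{tr}T_\pm=\operatorname{tr}(M_1P^2)+O(\tau^{d-1})=o(\tau^d).$$

### 4.4. The trace norm

Take a reflected pair $u,w$ for $\nu,\theta$. For $|z|<\varepsilon$ put

$$u_z=\tau^{n/2}u(\tau(\cdot-z)),\quad w_z=\tau^{n/2}w(\tau(\cdot-z)),\qquad a_z=u_z(\cdot,0),\quad b_z=w_z(\cdot,0).$$

We restrict $a_z$ and $b_z$ to $\omega$.

By non-stationary phase, on the plane $t=s\in\{0,\pm\delta\}$ the function $u_z$ is negligible in $L^2$ outside a neighbourhood of $s\theta/\theta_d$. Likewise $w_z$ is negligible outside a neighbourhood of $s\theta^*/\theta^*_d$. These neighbourhoods are as small as we wish if $\operatorname{supp}\psi$ and $\varepsilon$ are small.

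In free space, $S_t^0P^0u_z(\cdot,0)=u_z(\cdot,t)$. By Lemma 7, up to negligible $H^1$ errors,

$$SPa_z=u_z,\qquad SPb_z=w_z\qquad\text{on }\omega\times(-2\delta,2\delta).$$

The choice of $\phi_\pm$ now gives, up to negligible errors,

$$D_\pm a_z=\mp Pa_z,\qquad D_\pm b_z=\pm Pb_z .$$

So (14) yields

$$\langle T_\pm a_z,b_z\rangle=Q_{1-2\vartheta_\pm}(SPa_z,SPb_z)+O(\tau^{-\infty}).$$

The function $f=\vartheta_--\vartheta_+$ is supported in $|t|<2\delta$ and equals $1$ for $|t|\le\delta/2$. Subtract the two identities. By (12) and the rapid decay of $u\bar w$,

$$\tfrac12\langle(T_+-T_-)a_z,b_z\rangle=Q_f(u_z,w_z)+O(\tau^{-\infty})=\tau\int_{\tau(\Omega-z)}\Phi+O(\tau^{-\infty}).\tag{15}$$

For $z\in Z_\varepsilon$, the last integral converges to the integral of $\Phi$ over the tangent half-space at $z$. By (7), the modulus of this limit is bounded below if $\varepsilon$ is small.

Next, $\langle a,a_z\rangle=u_h(\tau z)$ with $h(\xi)=\tau^{n/2}\overline{\psi(\xi)}\hat a(\tau\xi')$. We have $\|h\|\le C\|a\|$, since $\xi_d$ is bounded below on $\operatorname{supp}\psi$. Take $\varepsilon$ so small that $\xi\cdot\nu\ge2\varepsilon$ on $\operatorname{supp}\psi$. Lemma 5(i), applied to $\tau Z_\varepsilon$, gives

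$$\int_{Z_\varepsilon}|\langle a,a_z\rangle|^2d\sigma\le C\tau^{-n}\|a\|^2,\tag{16}$$

and likewise for $b_z$.

Now (6), (15) and Fatou's lemma give $\|T_+-T_-\|_1\ge c\tau^d$. So for each large $\tau$, one of $T_\pm$ has trace norm at least $c\tau^d/2$. By (10) and Lemma 4,

$$N_1(\tau^2)-N_0(\tau^2)\ge c'\tau^n .$$

This proves both counting estimates. Since $\lambda_k\ge\lambda_k^\Gamma\ge\mu_k\ge ck^{2/d}$ for $k\ge2$, the eigenvalue inequalities follow for large $k$.

The finitely many remaining $k$ are covered by decreasing $c$. In case (b) we use $\lambda_k^\Gamma\le\lambda_k$. In case (a) we use (1), which here is Lemma 4 for the single function $e^{i\tau t}$. ∎

## 5. Proof of Theorem 2

### 5.1. The shift m on every convex domain

As in [LW, LR], we use derivatives of a real Dirichlet eigenfunction $\varphi$ with eigenvalue $\lambda=\lambda_k$.

On a bounded convex domain, the Dirichlet Laplacian has domain $H^2\cap H_0^1$, and $\|D^2g\|_2\le\|\Delta g\|_2$ for all $g$ in this space [G, Chapter 3]. Apply this inequality on linear images of $\Omega$. With $H=D^2\varphi$, we get for every positive definite matrix $M$

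$$\int_\Omega\operatorname{tr}(MHMH)\le\int_\Omega(\operatorname{tr}MH)^2 .$$

Take $M=aa^\top+sI$ with $a\in\mathbb R^d$. The terms of order $s^0$ cancel. Divide by $2s$ and let $s\downarrow0$:

$$\int_\Omega|\nabla\partial_a\varphi|^2\le\int_\Omega\partial_a^2\varphi\,\Delta\varphi=\lambda\int_\Omega(\partial_a\varphi)^2 .$$

Thus $Q(\partial_a\varphi)\le0$.

The trace of $\partial_a\varphi$ is $(a\cdot\nu)\partial_\nu\varphi$, where $\nu$ is the outer normal field. It vanishes on $\Gamma_D$ when $a\in\mathcal S(\Gamma_D)$, so $\partial_a\varphi$ is then admissible. Rellich's identity

$$2\int_\Omega(\partial_a\varphi)^2=\int_{\partial\Omega}(a\cdot z)(a\cdot\nu)(\partial_\nu\varphi)^2d\sigma$$

shows that $\partial_a\varphi\in H_0^1$ forces $\partial_a\varphi=0$, and hence $a=0$. Lemma 4 gives $\lambda^\Gamma_{k+m}\le\lambda_k$.

Combine this with Theorem 1(b). Since $\max\{m,\lfloor(d+1)y\rfloor\}\ge m+\lfloor y\rfloor$ for $y\ge0$, we obtain (4).

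### 5.2. Uniformity

Let $W$ be the wall, so $W=\Gamma_N$ in case (a) and $W=\Gamma_D$ in case (b). Suppose $\dim\mathcal S(W)\ge2$. Normalize so that $B(0,r)\subset\Omega\subset B(0,1)$ with $r$ fixed, and so that $\mathcal S(W)$ contains a fixed two-dimensional subspace $V$.

These domains are uniformly bi-Lipschitz equivalent to a ball, so $\mu_k\ge c(d,r)k^{2/d}$ for $k\ge2$. It therefore suffices to prove $N_1-N_0\ge c\tau^n$ for $\tau\ge\tau_0$, with $c$ and $\tau_0$ depending only on $d$ and $r$.

Suppose this fails. Then there are domains $\Omega_i$ with walls $W_i$, and $\tau=\tau_i\to\infty$, such that $N_1-N_0=o(\tau^n)$. By Blaschke's theorem we may assume that $\Omega_i$ converges to a convex domain $\Omega_\infty$.

**Geometry.** Choose $z_0\in\partial\Omega_\infty$ with a unique outer normal $\nu$ and with $\operatorname{dist}(z_0,V)<r/4$. Take a unit vector in $V\cap\nu^\perp$ as $e_d$, and write $z_0=(x_0,t_0)$. The convex cylinder

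$$\mathcal C_i=(\Omega_i+V)\cap\{|x|<2\}$$

contains $\Omega_i$ and the tube $\{|x-x_0|<r/2\}$, and $W_i\subset\partial\mathcal C_i$. Translate $z_0$ to the origin.

**Solutions that avoid the wall.** Choose real $\zeta,\tilde\zeta\in C_c^\infty(\{|x|<r/2\})$ with $\zeta=1$ near $0$ and $\tilde\zeta=1$ near $\operatorname{supp}\zeta$. For $a\in L^2(\mathbb R^n)$ put $v_a=S^0(\zeta a)$. The cutoff $\gamma$ in $S^0$ now equals $1$ near $0$ and has small support.

If this support is small enough, non-stationary phase shows that the kernel of $a\mapsto v_a$ is negligible, with all derivatives, where $\tilde\zeta\ne1$ and $|t|\le3$. Apply Lemma 6 to $\tilde\zeta v_a$ in $\mathcal C_i$. We get an admissible family that differs from $a\mapsto v_a$ by a map into $H^1(\Omega_i)$ of negligible Hilbert–Schmidt norm.

Up to an error of negligible trace norm, the operator of $Q$ on this family is the operator $T$ of the form $Q(v_a)$. We check the three hypotheses of (10).

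**Tameness.** This follows from (11) and from (8) applied to $\tau\Omega_i$, uniformly in $i$.

**Trace.** Put $\kappa(p)=\sqrt{\tau^2-|p|^2}$. Then $\operatorname{tr}T=\frac12\int_{\Omega_i}\Delta\varrho$, where

$$\varrho(x,t)=(2\pi)^{-2n}\iint\gamma\Big(\frac{|p|}\tau\Big)\gamma\Big(\frac{|p'|}\tau\Big)\widehat{\zeta^2}(p-p')\,e^{i(p-p')\cdot x+i(\kappa(p)-\kappa(p'))t}\,dp\,dp' .$$

On the support of the integrand, $|\kappa(p)-\kappa(p')|\le C|p-p'|$. So $\Delta\varrho=O(\tau^n)$, and $\operatorname{tr}T=o(\tau^d)$.

**Trace norm.** Since $e_d\perp\nu$, we can choose a reflected pair with $\theta,\theta^*$ so close to $e_d$ that $\gamma(|\xi'|)=1$ on the supports of $\psi$ and $\psi^*$. Define $a_z,b_z\in L^2(\mathbb R^n)$ as in Section 4.4. For $z$ near $0$ we have $v_{a_z}=u_z$ and $v_{b_z}=w_z$ up to negligible errors. Hence

$$\langle Ta_z,b_z\rangle=\tau\int_{\tau(\Omega_i-z)}\Phi+O(\tau^{-\infty}).$$

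Fix a small $\varepsilon$. Because the normal of $\Omega_\infty$ at $0$ is unique, there is a small $\rho>0$ such that, for large $i$, all outer normals of $\Omega_i$ at points of $B(0,2\rho)$ lie within $\varepsilon$ of $\nu$. The sets $Z_i=\partial\Omega_i\cap B(0,\rho)$ are then $(\nu,\varepsilon)$-flat, and $\sigma(Z_i)\ge c\rho^n$.

For $z\in Z_i$, the two cones $\{\pm y\cdot\nu>\varepsilon|y|,\ |y|<\rho\}$ contain no boundary point of $\Omega_i-z$. The cone with the plus sign lies outside $\Omega_i-z$ by convexity. The other lies inside, because $\Omega_i-z$ contains a cone with vertex $0$ whose aperture depends only on $r$.

So the last integral differs from the nonzero number (7) by $O(\varepsilon)+o(1)$, uniformly on $Z_i$. By (6) and (16), with $Z_i$ in place of $Z_\varepsilon$, we get $\|T\|_1\ge c\tau^d$.

Now (10) and Lemma 4 give $N_1-N_0\ge c'\tau^n$, a contradiction. ∎
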